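\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\LL{\mathbb{L}}
\def\eps{\varepsilon}

\begin{document}

\title{Delayed blow-up by transport noise: a supermartingale proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flandoli, Galeati and Luo proved that transport noise delays blow-up, with high probability, for a general class of nonlinear parabolic equations on the torus. We give a short proof of their theorem under the original hypotheses. It rests on one supermartingale, built from finitely many Fourier modes of the difference of two solutions. The same supermartingale bounds the probability of blow-up and shows that the Galerkin approximations converge on the given probability space.
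\end{abstract}

\section{Introduction}

Stirring by an incompressible flow moves energy to small scales, where diffusion removes it quickly. In a nonlinear parabolic equation this can postpone or prevent the formation of singularities; see \cite{KX, IXZ} for deterministic flows. This paper concerns flows that are random and white in time.

Let $d\geq 2$, $\alpha\geq 1$ and $\Lambda=(-\Delta)^{1/2}$. The unperturbed problem is
\begin{equation}\label{PDE}
\partial_t u=-\Lambda^{2\alpha}u+F(u),\qquad u|_{t=0}=u_0\in L^2(\T^d),
\end{equation}
for a scalar or vector valued function $u$ on $\T^d=\R^d/\Z^d$, not necessarily of zero mean.

Galeati \cite{Gal} showed that transport noise spread over many Fourier modes acts, in the limit, as an additional viscosity. Flandoli and Luo \cite{FL} used this effect to control the vorticity of the 3D Navier--Stokes equations. Flandoli, Galeati and Luo \cite[Theorem 1.4]{FGL} then obtained a general theorem on delayed blow-up for \eqref{PDE}, by a compactness argument for the laws of solutions. Quantitative proofs, based on stochastic convolutions and on estimates specific to the nonlinearity, were later found for the 2D Keller--Segel system \cite{FGLq} and the 3D Navier--Stokes equations \cite{Luo}. Further developments, which use stochastic maximal regularity, include \cite{Agr, JR}. Our purpose is to prove the general theorem of \cite{FGL} by a direct energy estimate. The arguments are compared in Remark \ref{rem-discussion}.

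\subsection{Three examples}

The models treated in \cite{FGL} are the 3D Keller--Segel and Fisher--KPP equations, where $\alpha=1$, and the 2D Kuramoto--Sivashinsky equation, where $\alpha=2$. Their nonlinearities are, in this order,
\[
-\nabla\cdot\big(u\nabla(-\Delta)^{-1}u\big)+\lambda u,\qquad u^2-u,\qquad -\Delta u-\tfrac12|\nabla u|^2 .
\]
The hypotheses below are verified for them in \cite[Section 2]{FGL}. We work only with the hypotheses.

\subsection{Model, hypotheses and main result}

Write $\Z^d_0=\Z^d\setminus\{0\}$ as a disjoint union $\Z^d_+\cup(-\Z^d_+)$. For $k\in\Z^d_0$ choose an orthonormal basis $\{a_{k,i}\}_{i=1}^{d-1}$ of $k^\perp$, with $a_{-k,i}=a_{k,i}$, and put $\sigma_{k,i}(x)=a_{k,i}e^{2\pi{\rm i}k\cdot x}$. On a filtered probability space satisfying the usual conditions, let the real and imaginary parts of $W^{k,i}$, $k\in\Z^d_+$, be independent standard Brownian motions, and let $W^{-k,i}=\overline{W^{k,i}}$. Denote by $\Theta$ the set of finitely supported real sequences $\theta=(\theta_k)_{k\in\Z^d_0}$ such that $\|\theta\|_{\ell^2}=1$ and $\theta_k$ depends only on $|k|$. For $\nu>0$, $\theta\in\Theta$ and $C_d=d/(d-1)$, the equation of \cite{FGL} is
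\begin{equation}\label{SPDE}
\d u=\big[-\Lambda^{2\alpha}u+F(u)\big]\,\d t+\sqrt{C_d\nu}\sum_{k,i}\theta_k\,\sigma_{k,i}\cdot\nabla u\circ\d W^{k,i}_t,\qquad u|_{t=0}=u_0 .
\end{equation}
It will be compared with the deterministic equation
\begin{equation}\label{limit}
\partial_t v=-Av+F(v),\qquad v|_{t=0}=u_0,\qquad\text{where } A=\Lambda^{2\alpha}-\nu\Delta .
\end{equation}

We write $\|\cdot\|$ for the $L^2$-norm and $\<\cdot,\cdot\>$ for the $L^2$-pairing. The Sobolev space $H^\alpha$ is normed by $\|u\|_{H^\alpha}^2=\|u\|^2+\|\Lambda^\alpha u\|^2$, so that $\|\nabla u\|\leq\|u\|_{H^\alpha}$, and $H^{-\alpha}$ carries the dual norm. The following are the assumptions of \cite{FGL}.

\begin{hypothesis}\label{hyp}
The inequalities in {\rm (H1)--(H3)} are required for all $u,v\in H^\alpha$.
\begin{itemize}
\item[\rm(H1)] For some $\eta\in(0,\alpha)$ and $\beta_1\geq0$, the map $F:H^{\alpha-\eta}\to H^{-\alpha}$ is continuous and
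\[
\|F(u)\|_{H^{-\alpha}}\lesssim(1+\|u\|^{\beta_1})(1+\|u\|_{H^\alpha}).
\]
\item[\rm(H2)] For some $\beta_2\geq0$ and $\gamma_2\in(0,2)$,
\[
|\<F(u),u\>|\lesssim(1+\|u\|^{\beta_2})(1+\|u\|_{H^\alpha}^{\gamma_2}).
\]
\item[\rm(H3)] For some $\gamma_3\in(0,2)$ and $0\leq\kappa\leq2-\gamma_3\leq\beta_3$,
\[
|\<F(u)-F(v),u-v\>|\lesssim\|u-v\|^{\beta_3}\|u-v\|_{H^\alpha}^{\gamma_3}\big(1+\|u\|_{H^\alpha}^\kappa+\|v\|_{H^\alpha}^\kappa\big).
\]
\item[\rm(H4)] The set $\mathcal K\subset L^2$ is bounded, closed and convex. For each $T>0$ there is $\nu>0$ such that \eqref{limit} has a solution $v\in C([0,T];L^2)\cap L^2(0,T;H^\alpha)$ for every $u_0\in\mathcal K$, and
\[
\sup_{u_0\in\mathcal K}\,\sup_{t\leq T}\|v(t)\|<\infty .
\]
\end{itemize}
\end{hypothesis}

Under (H1)--(H3), equation \eqref{SPDE} has a unique maximal solution, which we construct in Proposition \ref{prop-existence}. Let $\tau(u_0,\nu,\theta)$ be its lifetime.

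\begin{theorem}[Flandoli--Galeati--Luo]\label{thm-main}
Assume {\rm (H1)--(H4)}. Let $T,\eps>0$, and let $\nu$ be any value that {\rm (H4)} allows for this $T$. Then there exists $\theta\in\Theta$ such that
\[
\P\big(\tau(u_0,\nu,\theta)>T\big)>1-\eps\qquad\text{for all }u_0\in\mathcal K .
\]
In fact, every $\theta\in\Theta$ with $\|\theta\|_{\ell^\infty}$ small enough has this property.
\end{theorem}

The idea of the proof is as follows. Let $\Pi_n$ be the projection onto the Fourier modes $|k|\leq n$. For a rapidly increasing sequence $(n_j)$, depending only on $F$, consider
\[
\Phi_J(u-v)=\sum_{j=1}^J\|\Pi_{n_j}(u-v)\|^2 ,
\]
stopped when $\|u\|$ first reaches a level $R$ well above $\sup_t\|v(t)\|$. It\^o's formula bounds its expectation by a constant independent of $J$, once $\|\theta\|_{\ell^\infty}$ is small in terms of $J$. On the other hand, $\|u\|$ can reach a new maximum only when most of the energy lies in low modes, and then $\Phi_J(u-v)$ is of order $J$. So the level $R$ is reached before time $T$ with probability $O(1/J)$.

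\begin{remark}\label{rem-discussion}
The proof in \cite[Section 3]{FGL} uses H\"older estimates in time for the martingale part and a compact embedding of path spaces. It then applies Prokhorov's theorem twice: once, with the Skorokhod and Yamada--Watanabe theorems, to construct solutions, and once for the scaling limit. Uniformity in $u_0$ is obtained by contradiction from the weak compactness of $\mathcal K$. Here Proposition \ref{prop-comparison} replaces these steps, and $\mathcal K$ need not be closed or convex. Unlike \cite{FGLq, Luo}, we use no stochastic convolutions and no difference estimates for $F$ beyond (H3). For the equations they treat, those papers give much better rates than our bound \eqref{quantitative}.

Several ingredients are borrowed. The comparison with \eqref{limit} and the computations in Lemma \ref{lem-noise} come from \cite{Gal, FL, FGL}. The truncated Galerkin scheme and the uniqueness argument are standard and appear in \cite{FGL}, with a different cut-off. The principle that either the energy decays or it lies in low modes is that of \cite{CKRZ, KX, IXZ}. The exponential weight in Proposition \ref{prop-comparison} is the usual one for locally monotone equations \cite{Sch, LR}, and strong convergence of Galerkin approximations on the original probability space was proved for the 2D Navier--Stokes equations in \cite{Bre}. Finally, $\Phi_J/J$ is the quadratic form of a very slowly decreasing Fourier multiplier, a device used for a critical dispersive problem in \cite{KVZ}. What we have not found in the literature is Lemma \ref{lem-key}, and its use for both existence and delayed blow-up.
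\end{remark}

Section \ref{sec-comparison} establishes the comparison estimate, and Section \ref{sec-proof} deduces Theorem \ref{thm-main} from it. No result of \cite{FGL} is used.

\section{A comparison estimate}\label{sec-comparison}

Throughout, constants may depend on $d$, $\alpha$ and $F$. For $u,v\in H^\alpha$ we write
\[
w=u-v,\qquad X=1+\|u\|_{H^\alpha}+\|v\|_{H^\alpha}.
\]
We say that $F$ has \emph{property} (F) if it is continuous from $H^{\alpha-\eta}$ to $H^{-\alpha}$ and if, for all $R,\delta>0$, there is $C=C(R,\delta)$ such that, for all $u,v\in H^\alpha$ with $\|u\|,\|v\|\leq R$,
\begin{align}
\|F(u)\|_{H^{-\alpha}}&\leq C(1+\|u\|_{H^\alpha}),\label{F1}\\
\<F(u),u\>&\leq\delta\|u\|_{H^\alpha}^2+C,\label{F2}\\
\<F(u)-F(v),w\>&\leq\delta\|w\|_{H^\alpha}^2+CX^2\|w\|^2.\label{F3}
\end{align}
Hypotheses (H1)--(H3) imply (F) by Young's inequality. For \eqref{F3}, note that $\|w\|\leq2R$ and $X\geq1$, so the right-hand side of (H3) is at most $C(R)\,(X\|w\|)^{2-\gamma_3}\|w\|_{H^\alpha}^{\gamma_3}$. From now on we assume only (F).

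We first choose the scales. A closed ball of $H^\alpha$ is compact in $H^{\alpha-\eta}$, so $F$ is uniformly continuous on it for the $H^{\alpha-\eta}$-norm. The projections $\Pi_n$ preserve the ball and converge uniformly on it to the identity in that norm. Starting from $n_0=1$, we can therefore choose integers $n_j\geq2n_{j-1}$ such that $P_j:=\Pi_{n_j}$ satisfies
\begin{equation}\label{scales}
\|F(u)-F(P_ju)\|_{H^{-\alpha}}\leq2^{-j}\qquad\text{whenever }\|u\|_{H^\alpha}\leq n_{j-1}^\alpha .
\end{equation}
Put $\Phi_J(f)=\sum_{j=1}^J\|P_jf\|^2$. Since $\|f-P_jf\|^2\leq4^{-j}\|f\|_{H^\alpha}^2$, we have
\begin{equation}\label{Phi}
J\|f\|^2-\|f\|_{H^\alpha}^2\leq\Phi_J(f)\leq J\|f\|^2 .
\end{equation}

If we test $F(u)-F(v)$ against $P_jw$ instead of $w$, then \eqref{F3} holds up to an error of order $X^2$. The next lemma says that the errors at all scales together are still of order $X^2$.

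\begin{lemma}\label{lem-key}
For every $R>0$ there is $C=C(R)$ such that, for all $J\geq1$ and all $u,v\in H^\alpha$ with $\|u\|,\|v\|\leq R$,
\[
\sum_{j=1}^J\<F(u)-F(v),P_jw\>\leq\Phi_J(\Lambda^\alpha w)+CX^2\big(1+\Phi_J(w)\big).
\]
\end{lemma}

\begin{proof}
Let $D_j=\|F(u)-F(P_ju)\|_{H^{-\alpha}}+\|F(v)-F(P_jv)\|_{H^{-\alpha}}$. Applying \eqref{F3} with $\delta=1$ to $P_ju$ and $P_jv$ gives
\[
\<F(u)-F(v),P_jw\>\leq\|\Lambda^\alpha P_jw\|^2+CX^2\|P_jw\|^2+D_j\|P_jw\|_{H^\alpha}.
\]
It remains to sum the last term. By \eqref{F1} and $\|w\|\leq2R$, for every $j$,
\[
D_j\leq CX,\qquad\|P_jw\|_{H^\alpha}\leq\min\{X,\,Cn_j^\alpha\}.
\]
Let $j_*$ be the first $j\geq1$ with $n_j^\alpha\geq X$. The $n_j$ grow at least geometrically, so $\sum_{1\leq j<j_*}n_j^\alpha\leq2X$. For $j>j_*$ we have $X\leq n_{j-1}^\alpha$, so $D_j\leq2^{1-j}$ by \eqref{scales}. Separating $j<j_*$, $j=j_*$ and $j>j_*$, we obtain
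\[
\sum_{j\geq1}D_j\|P_jw\|_{H^\alpha}\leq CX\sum_{1\leq j<j_*}n_j^\alpha+CX^2+X\sum_{j>j_*}2^{1-j}\leq C'X^2 .\qedhere
\]
\end{proof}

Below, $(B^p)$ is a finite family of independent standard real Brownian motions.

\begin{proposition}\label{prop-comparison}
Let $J\geq1$, let $R,L>0$ and $q\geq0$ be constants, and let $\zeta$ be a bounded stopping time. Let $u,v$ be adapted processes, continuous in $L^2$ on $[0,\zeta]$, with $\|u\|,\|v\|\leq R$ there and $\int_0^\zeta X^2\,\d t\leq L$. Suppose that, on $[0,\zeta]$,
\begin{equation}\label{difference}
\d P_Jw=P_J\big[-Aw+F(u)-F(v)\big]\,\d t+\sum_pP_Jh_p\,\d B^p,\qquad P_Jw(0)=0,
\end{equation}
where the $h_p$ are progressively measurable and satisfy, for almost every $(\omega,t)$,
\begin{equation}\label{noise-condition}
\sum_p\Phi_J(h_p)\leq2\nu\,\Phi_J(\nabla w)+qX^2 .
\end{equation}
Then $\E\,\Phi_J(w(\zeta))\leq C(1+q)$, where $C=C(R,L)$ does not depend on $J$.
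\end{proposition}

\begin{proof}
Let $Y=1+q+\Phi_J(w)$. By the finite dimensional It\^o formula, $Y$ is a continuous semimartingale with drift
\[
-2\Phi_J(\Lambda^\alpha w)-2\nu\,\Phi_J(\nabla w)+2\sum_{j=1}^J\<F(u)-F(v),P_jw\>+\sum_p\Phi_J(h_p).
\]
By Lemma \ref{lem-key} and \eqref{noise-condition}, this is at most $C_1X^2Y$ with $C_1=C_1(R)$. Hence the process $Y(t)\exp(-C_1\int_0^tX^2\,\d s)$, stopped at $\zeta$, is a nonnegative local supermartingale, and thus a supermartingale. It follows that $\E\,Y(\zeta)\leq e^{C_1L}(1+q)$.
\end{proof}

\section{Proof of the main result}\label{sec-proof}

We begin by writing the noise in real form. Pairing $k$ with $-k$ turns the stochastic term of \eqref{SPDE} into the finite sum $\sum_pb_p\cdot\nabla u\circ\d B^p$. Here the $B^p$ are the real and imaginary parts of the $W^{k,i}$ with $k\in\Z^d_+$ and $\theta_k\neq0$, and the $b_p$ are the corresponding divergence free fields
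\[
2\sqrt{C_d\nu}\,\theta_k\,a_{k,i}\cos(2\pi k\cdot x),\qquad-2\sqrt{C_d\nu}\,\theta_k\,a_{k,i}\sin(2\pi k\cdot x).
\]

\begin{lemma}\label{lem-noise}
We have $\sum_pb_p\otimes b_p=2\nu I_d$. For $f\in H^1$ and $n\geq1$,
\begin{gather}
\<b_p\cdot\nabla f,f\>=0,\qquad\sum_p\|b_p\cdot\nabla f\|^2=2\nu\|\nabla f\|^2,\label{N1}\\
\sum_p\|\Pi_n(b_p\cdot\nabla f)\|^2\leq c_d\,\nu\,n^{d+2}\|\theta\|_{\ell^\infty}^2\|f\|^2,\label{N2}
\end{gather}
where $c_d$ depends only on $d$.
\end{lemma}

\begin{proof}
The matrix $\sum_pb_p\otimes b_p=2C_d\nu\sum_{k\in\Z^d_0}\theta_k^2\,(I_d-k\otimes k/|k|^2)$ has trace $2\nu d$. It is invariant under permutations and sign changes of the coordinates, so it equals $2\nu I_d$. Together with $\nabla\cdot b_p=0$ this gives \eqref{N1}.

For \eqref{N2} we may take $f$ scalar. The $b_p$ are orthogonal in $L^2$, with $\|b_p\|^2\leq2C_d\nu\|\theta\|_{\ell^\infty}^2$. With $e_l(x)=e^{2\pi{\rm i}l\cdot x}$, integration by parts and Bessel's inequality give
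\[
\sum_p|\<b_p\cdot\nabla f,e_l\>|^2=\sum_p|\<b_p,f\nabla e_l\>|^2\leq8\pi^2C_d\nu\,\|\theta\|_{\ell^\infty}^2|l|^2\|f\|^2 .
\]
Now sum over $|l|\leq n$.
\end{proof}

The Stratonovich correction is therefore $\frac12\sum_pb_p\cdot\nabla(b_p\cdot\nabla u)=\nu\Delta u$. As in \cite{FGL}, equation \eqref{SPDE} is understood in its It\^o form
\begin{equation}\label{Ito}
\d u=\big[-Au+F(u)\big]\,\d t+\sum_pb_p\cdot\nabla u\,\d B^p,\qquad u(0)=u_0 .
\end{equation}

\begin{definition}
Let $\zeta$ be a bounded stopping time. A \emph{solution on $[0,\zeta]$} is an adapted process with paths in $C([0,\zeta];L^2)\cap L^2(0,\zeta;H^\alpha)$ that satisfies the integral form of \eqref{Ito} in $H^{-\alpha}$. A \emph{solution on $[0,\tau)$} is a process that is a solution on $[0,\zeta_n]$ for some bounded stopping times $\zeta_n\uparrow\tau$. It is \emph{maximal} if every solution is a restriction of it.
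\end{definition}

We need two textbook facts. Let $\LL(E)$ denote the space of progressively measurable elements of $L^2(\Omega\times(0,T);E)$.

\begin{itemize}
\item[(a)] \emph{Finite dimensional equations} \cite[Theorem 3.1.1]{PR}. An SDE in $\R^N$ with linear diffusion coefficients has a unique global strong solution if its drift $f$ is continuous, $\<f(x),x\>\lesssim1+|x|^2$, and $\<f(x)-f(y),x-y\>\lesssim|x-y|^2$ on each ball.

\item[(b)] \emph{It\^o's formula for the squared norm} \cite[Theorem 4.2.5]{PR}. Let $u_0\in L^2$, $f\in\LL(H^{-\alpha})$, $h_p\in\LL(L^2)$ and $u(t)=u_0+\int_0^tf\,\d s+\sum_p\int_0^th_p\,\d B^p$. If $u$ agrees almost everywhere with an element of $\LL(H^\alpha)$, then $u$ is continuous in $L^2$ and
\[
\d\|u\|^2=\Big(2\<f,u\>+\sum_p\|h_p\|^2\Big)\d t+2\sum_p\<h_p,u\>\,\d B^p .
\]
\end{itemize}
The formula in (b) applies to solutions and their differences by localization: stop the process, and continue it by the flow of $\partial_tu=-Au$.

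By (b) and \eqref{N1}, the noise does not appear in the energy balance. Every solution of \eqref{Ito} or of \eqref{limit} satisfies, pathwise,
\begin{equation}\label{balance}
\frac{\d}{\d t}\|u\|^2\leq-2\|\Lambda^\alpha u\|^2+2\<F(u),u\> .
\end{equation}
By \eqref{F2} with $\delta=1/2$, there is then a constant $C_R$, independent of $\nu$ and $\theta$, such that
\begin{equation}\label{energy}
\|u(t)\|^2+\int_s^t\|u\|_{H^\alpha}^2\,\d t'\leq\|u(s)\|^2+C_R(t-s)\qquad\text{if }\|u\|\leq R\text{ on }[s,t].
\end{equation}

The first application of Proposition \ref{prop-comparison} is to the construction of the solution.

\begin{proposition}\label{prop-existence}
For all $u_0\in L^2$, $\nu>0$ and $\theta\in\Theta$, equation \eqref{Ito} has a unique maximal solution. Its lifetime $\tau$ is positive, and $\sup_{t<\tau}\|u(t)\|=\infty$ almost surely on $\{\tau<\infty\}$.
\end{proposition}

\begin{proof}
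\textbf{Step 1} (approximation). Fix $T>0$ and $R>\|u_0\|$. Let $G(u)=g(u)F(u)$, where $g(u)=\min\{1,(R+1-\|u\|)^+\}$. Then $G$ has property (F). Only \eqref{F3} needs a comment: we have
\[
\<G(u)-G(v),w\>=g(u)\<F(u)-F(v),w\>+(g(u)-g(v))\<F(v),w\>,
\]
and on $L^2$-balls the last term is at most $CX\|w\|\,\|w\|_{H^\alpha}$, to which Young's inequality applies. By (a), the equation
\[
\d u_m=\Pi_m\big[-Au_m+G(u_m)\big]\,\d t+\sum_p\Pi_m(b_p\cdot\nabla u_m)\,\d B^p,\qquad u_m(0)=\Pi_mu_0,
\]
has a global solution in $\Pi_mL^2$. By \eqref{N1} it satisfies \eqref{balance} with $G$ in place of $F$. Since $G$ vanishes outside the ball of radius $R+1$, we have $\|u_m\|\leq R+1$. Then \eqref{energy} bounds $\int_0^T\|u_m\|_{H^\alpha}^2\,\d t$ by a deterministic constant independent of $m$.

\textbf{Step 2} (convergence). In this step the scales $n_j$ are those of $G$. For $m,m'\geq n_J$, the difference $w=u_m-u_{m'}$ satisfies \eqref{difference} for $G$, with $h_p=b_p\cdot\nabla w$. Choose an integer $r$ such that $\theta_k=0$ for $|k|>r$. Then $P_jh_p=P_j(b_p\cdot\nabla\Pi_{n_j+r}w)$, so \eqref{N1} gives
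\[
\sum_p\Phi_J(h_p)\leq2\nu\sum_{j=1}^J\|\nabla\Pi_{n_j+r}w\|^2\leq2\nu\,\Phi_J(\nabla w)+2\nu r\|\nabla w\|^2 .
\]
The last inequality holds because each frequency $l$ lies in at most $r$ of the shells $n_j<|l|\leq n_j+r$. Proposition \ref{prop-comparison} thus applies with $q=2\nu r$ at each time $t\leq T$. By \eqref{Phi},
\[
J\,\E\int_0^T\|u_m-u_{m'}\|^2\,\d t\leq\E\int_0^T\big(\Phi_J(w)+\|w\|_{H^\alpha}^2\big)\,\d t\leq C\qquad(m,m'\geq n_J),
\]
with $C$ independent of $J,m,m'$. Hence $(u_m)$ is Cauchy in $\LL(L^2)$.

Since $(u_m)$ is bounded in $\LL(H^\alpha)$, it converges to its limit $u$ weakly in that space and, by interpolation, strongly in $\LL(H^{\alpha-\eta})$. So $G(u_m)\to G(u)$ in measure, and therefore weakly in $\LL(H^{-\alpha})$, where the sequence is bounded by \eqref{F1}. The time integral and the It\^o integrals are bounded linear maps into $\LL(H^{-\alpha})$, from $\LL(H^{-\alpha})$ and $\LL(L^2)$ respectively. We may thus pass to the weak limit in the equation for $u_m$. By (b), a version of $u$ solves \eqref{Ito} on $[0,T]$ with $G$ in place of $F$.

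\textbf{Step 3} (uniqueness and maximality). For two solutions of \eqref{Ito} on a common interval, (b), \eqref{N1} and \eqref{F3} give
\[
\frac{\d}{\d t}\|w\|^2=-2\|\Lambda^\alpha w\|^2+2\<F(u)-F(v),w\>\leq CX^2\|w\|^2,
\]
with $C$ depending on the paths. They coincide by Gronwall's lemma.

For each integer $R>\|u_0\|$, let $u^R$ be the process from Step 2 with $T=R$, and let $\zeta_R=R\wedge\inf\{t:\|u^R(t)\|\geq R\}$. Then $u^R$ solves \eqref{Ito} on $[0,\zeta_R]$. By uniqueness, $\zeta_R<\zeta_{R+1}$ and $u^{R+1}$ extends $u^R$. This defines a solution on $[0,\tau)$, where $\tau=\lim_R\zeta_R$. If $\tau<\infty$, then $\|u(\zeta_R)\|=R$ for all large $R$. No solution can therefore be continuous up to a finite $\tau$, and $u$ is maximal.
\end{proof}

The second application bounds the probability of blow-up. The scales $n_j$ are again those of $F$.

\begin{proposition}\label{prop-quantitative}
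Suppose that \eqref{limit} has a solution $v\in C([0,T];L^2)\cap L^2(0,T;H^\alpha)$ with $\sup_{t\leq T}\|v(t)\|\leq M$. Then, for all $\theta\in\Theta$ and $J\geq1$,
\begin{equation}\label{quantitative}
\P\big(\tau(u_0,\nu,\theta)\leq T\big)\leq\frac{C}{J}\Big(1+\nu\,n_J^{d+2}\|\theta\|_{\ell^\infty}^2\Big),
\end{equation}
where $C=C(M,T)$ does not depend on $u_0$, $\nu$, $\theta$ or $J$.
\end{proposition}

\begin{proof}
Let $u$ be the maximal solution, put $R=(2M^2+2)^{1/2}$, and let
\[
\zeta=\inf\{t<\tau:\|u(t)\|=R\},\qquad\inf\emptyset=\infty .
\]
Then $\zeta>0$. By Proposition \ref{prop-existence}, $\zeta\wedge T<\tau$ and $\{\tau\leq T\}\subset\{\zeta\leq T\}$ almost surely.

\textbf{Step 1} (upper bound). Applying \eqref{energy} to $u$ and to $v$ gives $\int_0^{\zeta\wedge T}X^2\,\d t\leq L$ for a constant $L=L(M,T)$. The difference $w=u-v$ satisfies \eqref{difference} with $h_p=b_p\cdot\nabla u$. By \eqref{N2} and the geometric growth of the $n_j$,
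\[
\sum_p\Phi_J(h_p)\leq q:=2c_dR^2\nu\,n_J^{d+2}\|\theta\|_{\ell^\infty}^2\qquad\text{on }[0,\zeta\wedge T].
\]
So \eqref{noise-condition} holds, and Proposition \ref{prop-comparison} yields
\begin{equation}\label{upper}
\E\,\Phi_J(w(\zeta\wedge T))\leq C(1+q).
\end{equation}

\textbf{Step 2} (lower bound). Suppose that $\zeta\leq T$. For $s<\zeta$ we have $\|u(s)\|\leq\|u(\zeta)\|$, so \eqref{energy} gives
\[
\frac1{\zeta-s}\int_s^\zeta\|u\|_{H^\alpha}^2\,\d t\leq C_R .
\]
Average the first inequality of \eqref{Phi}, with $f=u(t)$, over $t\in[s,\zeta]$ and let $s\uparrow\zeta$. Since $u$ is continuous in $L^2$, we get $\Phi_J(u(\zeta))\geq JR^2-C_R$. Also $\Phi_J(v(\zeta))\leq JM^2$, and hence
\[
\Phi_J(w(\zeta))\geq\tfrac12\Phi_J(u(\zeta))-\Phi_J(v(\zeta))\geq J-\tfrac12C_R .
\]
We have shown that $J\,\mathbf 1_{\{\zeta\leq T\}}\leq\frac12C_R+\Phi_J(w(\zeta\wedge T))$. Taking expectations and using \eqref{upper} bounds $\P(\zeta\leq T)$ by the right-hand side of \eqref{quantitative}.
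\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By (H4), Proposition \ref{prop-quantitative} applies to every $u_0\in\mathcal K$ with the same $M$, and so with the same $C$. Fix $J>2C/\eps$. Then $\P(\tau(u_0,\nu,\theta)\leq T)<\eps$ for all $u_0\in\mathcal K$, provided that
\[
\nu\,n_J^{d+2}\|\theta\|_{\ell^\infty}^2\leq1 .
\]
The $\ell^2$-normalized indicator function of $\{k\in\Z^d_0:|k|\leq N\}$ belongs to $\Theta$ and satisfies this condition for large $N$.
\end{proof}

\begin{remark}
The argument also gives the scaling limit. Estimate \eqref{upper} holds with any $t\leq T$ in place of $T$, with the same constant. Integrating in $t$ and using \eqref{Phi}, we find
\[
\E\int_0^{\zeta\wedge T}\|u-v\|^2\,\d t\leq\frac{L+CT(1+q)}{J}.
\]
Together with the bound on $\P(\zeta\leq T)$, this shows that $u\to v$ in $L^2(0,T;L^2)$ in probability as $\|\theta\|_{\ell^\infty}\to0$, uniformly over $u_0\in\mathcal K$. This is the additional information used in \cite{FGL} to derive Theorem 1.5 and Corollary 1.6 of that paper.
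\end{remark}

\end{document}
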